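\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\V}{\mathbb V}
\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{\mathcal O}
\newcommand{\I}{\mathcal I}
\newcommand{\N}{\mathcal N}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\m}{\mathfrak m}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Ob}{\mathrm{Ob}}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\Def}{Def}
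\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Res}{Res}

\title{A Gopakumar--Vafa Formula for $K(n)$-Local Gromov--Witten Invariants in All Genera and at All Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We express the Morava $E$-theoretic Gromov--Witten invariants of a closed symplectic Calabi--Yau threefold through its Gopakumar--Vafa invariants, in every genus, at every prime, and for every complex orientation. The formula is a sum over finite subgroups of the formal group. Each term is the classical Gopakumar--Vafa series with the genus parameter replaced by a power series, which is computed from the formal group law by an explicit recursion. In genus zero we give a simpler formula and evaluate it in Morava $K$-theory at the prime $2$. This extends results of Yan, which treat genus zero at odd primes for orientations with $[-1]x=-x$.
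\end{abstract}

\tableofcontents

\section{Introduction}

The rational Gromov--Witten invariants of a closed symplectic Calabi--Yau threefold $X$ in a class $\beta\neq0$ are organized by the Gopakumar--Vafa formula \cite{GV}
\begin{equation}\label{eq:GV}
F_\beta(\lambda):=\sum_{g\ge0}\GW_{g,\beta}\lambda^{2g-2}
=\sum_{k\gamma=\beta}\ \sum_{h\ge0}\frac{n_{h,\gamma}}{k}\Bigl(2\sin\frac{k\lambda}{2}\Bigr)^{2h-2}.
\end{equation}
Ionel and Parker proved that the $n_{h,\gamma}$ are integers \cite{IP}.

Curves can also be counted in other cohomology theories. The counts in complex $K$-theory \cite{Lee} were related to the rational ones by Givental and Tonita in genus zero \cite{GT}, and by Givental in all genera \cite{Giv}. For projective Calabi--Yau threefolds, a genus-zero multiple-cover formula in $K$-theory was proposed by Jockers and Mayr \cite{JM} and proved by Chou and Lee \cite{CL}. Global Kuranishi charts \cite{AMS,HS} give counts in complex-oriented $K(n)$-local theories.

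The $K(n)$-local multiple-cover problem was discussed in talks by Large and taken up by Yan \cite{Yan}. Yan finds a residue formula for the degree-$d$ invariant $I_d^E$ of
\[
X_\loc=\operatorname{Tot}\bigl(\O_{\P^1}(-1)\oplus\O_{\P^1}(-1)\bigr),
\]
evaluates it in Morava $K$-theory, and deduces a formula for closed threefolds. These results have three hypotheses: the genus is zero, the prime is odd, and the orientation satisfies $[-1]x=-x$. This paper removes all three.

\subsection{Main results}

Let $p$ be any prime, and let $E$ be an HKR theory of height $n$ with no $p$-torsion in $E^*$. That is, $E$ is a complex-oriented homotopy commutative ring spectrum, $E^*$ is a complete Noetherian local ring of residue characteristic $p$, and the formal group has height $n$ over the residue field. Morava $E$-theory is the main example. The orientation is arbitrary. Write $\GW^E_{g,\beta}\in E^0$ for the virtual count of \cite{AMS} (see also \cite[\S6]{Yan}), and put $F^E_\beta=\sum_g\GW^E_{g,\beta}\lambda^{2g-2}$.

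Let $\Lambda=\Z_p^n$, and let $\Lambda^\vee\cong(\Q_p/\Z_p)^n$ be its character group. Each $a\in\Lambda^\vee$ has an Euler class $x(a)$ in the character ring $L(E)^*$ of \cite{HKR}, which is invertible if $a\ne0$. Let $L\supset E^*$ be obtained from $L(E)^*\otimes_\Q\C$ by adjoining compatible $p$-power roots of these units. By a \emph{function} $f(w)$ we mean a family of series $f(a+z)\in L((z))$ indexed by $a\in\Lambda^\vee$. The formal group law defines the function
\[
x(a+z)=x(a)+_E\exp_E(z).
\]
The letters $H,K$ always denote finite subgroups of $\Lambda^\vee$. Put
\[
x_K(w)=\prod_{c\in K}x(w+c),\qquad e_K=x_K'(0)=\prod_{0\ne c\in K}x(c).
\]

\noindent\textbf{The genus substitutions.}
Let $\mathcal P_K$ be the $L$-span of the functions $1/x_K(w+b)$, $b\in\Lambda^\vee$, and their derivatives. For unknowns $f_{K,N}\in\mathcal P_K$ set
\begin{equation}\label{eq:f}
f_K(w)=\lambda^{-|K|}x_K(w)+\sum_{[K:K']=2}\frac{e_K^3}{e_{K'}^3\,x_{K'}(2w)}+\sum_{N\ge1}\lambda^Nf_{K,N}(w).
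\end{equation}
The middle sum is empty for odd $p$. For a homomorphism $m\colon H\to\Q/\Z$, let $K_m$ be its kernel, $r_m$ its order, and $b_m\in H/K_m$ the element with $m(b_m)=-1/r_m$. Let $\langle m(c)\rangle\in[0,1)$ represent $m(c)$. For $a\in H$ define
\begin{align}
\Delta_m(z)&=\prod_{c\in H\setminus K_m}\exp\left(2\,\frac{1-e^{-\langle m(c)\rangle z\partial_t}}{1-e^{-z\partial_t}}\log x(c+t)\Big|_{t=0}\right),\notag\\
J_{H,a}(z)&=\frac{\lambda^{|H|}}{x_H(z)}\sum_{m\colon H\to\Q/\Z}e^{2\pi i\,m(a)}\,\Delta_m(z)\,f_{K_m}\Bigl(b_m+\frac z{r_m}\Bigr).\label{eq:J}
\end{align}
The value at $z=0$ of the factor indexed by $c$ is understood to be $x(c)^{2\langle m(c)\rangle}$. Note that $J_{H,a}\in1+\lambda L((z))[[\lambda]]$.

\begin{proposition}\label{prop:recursion}
There is a unique family $f_{K,N}\in\mathcal P_K$ such that $z\log J_{H,a}(z)\in L[[z,\lambda]]$ for all $H$ and all $a\in H$. This condition determines the $f_{K,N}$ by recursion on $N$.
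\end{proposition}

For example, if $p=3$, the first step gives $f_{0,1}(w)=\sum_b x(b)^3/\bigl(6x(-b)x(w+b)\bigr)$, summed over the elements $b$ of order $3$. Define
\[
\phi_{H,a}(\lambda)=|H|\,\lambda^{|H|}\exp\bigl(-[z^0]\log J_{H,a}(z)\bigr).
\]
The construction depends only on the pair $(\Lambda^\vee,x)$. Let $\phi^K$ denote the series obtained from the pair $(\Lambda^\vee/K,\,x_K/e_K)$. Let $\mu$ be the M\"obius function of the subgroup lattice: $\mu(K)=(-1)^jp^{j(j-1)/2}$ if $K\cong(\Z/p)^j$, and $\mu(K)=0$ otherwise.

\noindent\textbf{The formula in all genera.}
\begin{theorem}\label{thm:main}
Let $X$ be a closed symplectic Calabi--Yau threefold or $X_\loc$, and let $\beta\ne0$. For every prime, height and complex orientation,
\begin{equation}\label{eq:main}
F^E_\beta(\lambda)=\sum_{K\subset H}\frac{\mu(K)}{|K|}\sum_{a\in H/K}\ \sum_{k|H|\gamma=\beta}\ \sum_{h\ge0}
\frac{n_{h,\gamma}}{k}\left(2\sin\frac{k\,\phi^K_{H/K,a}(\lambda^{|K|})}{2}\right)^{2h-2}.
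\end{equation}
\end{theorem}

\begin{corollary}\label{cor:special}
\begin{enumerate}
\item If $\beta$ is not divisible by $p$, then $F^E_\beta(\lambda)=F_\beta(\phi_{0,0}(\lambda))$.
\item If $g\ge2$ and $p>2g+1$, then $\GW^E_{g,\beta}=\GW_{g,\beta}$ for every $\beta\neq0$. This can fail for $p=2g+1$.
\item If $p\ge5$, then $\GW^E_{1,\beta}=\sum_{d\gamma=\beta}\epsilon_d\bigl(n_{1,\gamma}+\tfrac1{12}n_{0,\gamma}\bigr)$, where
\[
\epsilon_{p^am}=\frac1m\,[t^a]\frac{1-t}{(1-p^{n-1}t)(1-p^nt)}\qquad(p\nmid m).
\]
\end{enumerate}
\end{corollary}

\noindent\textbf{Genus zero.}
Put $Q(w)=x(w)x(-w)$, and define functions $\Psi_H$ by induction on $|H|$:
\begin{equation}\label{eq:Psi}
\Psi_H(w)=
\begin{cases}
Q(w)/2,&H=0,\\[1mm]
e_H\,x_H(-w)/x(2w),&H\cong\Z/2,\\[1mm]
e_H\dfrac{x_H(-w)}{x_H(w)}\left(\dfrac{x_H'(w)}{x_H(w)}-x''(0)\right),&H\cong(\Z/2)^2,\\[3mm]
c_H\,x_H(-w)/x_H(w),&\text{otherwise}.
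\end{cases}
\end{equation}
Here $c_H=\sum_{K\subsetneq H}\sum_b\Psi_K(b)$, and $b$ runs over the elements that generate $H/K$.

\begin{theorem}\label{thm:genus0}
For every prime, height and complex orientation, $\GW^E_{0,\beta}=\sum_{d\gamma=\beta}n_{0,\gamma}I_d^E$, where
\begin{equation}\label{eq:genus0}
I_d^E=-\frac2{d^3}\sum_{H\,:\,|H|\text{ divides }d}|H|^2\sum_{\substack{b\in\Lambda^\vee/H\\(d/|H|)b=0}}[z^2]\,\Psi_H(b+z).
\end{equation}
In particular, $I^E_{md}=m^{-3}I_d^E$ for $p\nmid m$.
\end{theorem}

If $p$ is odd and $[-1]x=-x$, then $\Psi_H$ is constant for $H\ne0$, and \eqref{eq:genus0} reduces to Yan's formula. For the standard orientation of $p$-adic $K$-theory it gives $I_{p^a}=p^{2a}$, in agreement with \cite{CL}.

\noindent\textbf{Evaluation in Morava $K$-theory at the prime $2$.}
Since $K(n)$ is not homotopy commutative at $p=2$, we define its counts by reducing those of Morava $E$-theory modulo the maximal ideal.

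\begin{theorem}\label{thm:two}
Let $p=2$. Then $I_d^{K(n)}=1$ for odd $d$. For even $d$ the following hold.
\begin{enumerate}
\item If $n\ge2$, then $I_d^{K(n)}=0$ for every complex orientation. Hence
\[
\GW^{K(n)}_{0,\beta}=\sum_{d\gamma=\beta,\ d\text{ odd}}n_{0,\gamma}\in\F_2 .
\]
\item If $n=1$, the orientation is the standard $2$-typical one, and $v_1$ is set to $1$, then for odd $m$
\[
I^{K(1)}_{2^am}=[x^{3\cdot2^a-1}]\Bigl([-1](x)\sum_{j\ge0}x^{2^j}\Bigr).
\]
In particular $I_2^{K(1)}=0$ and $I_4^{K(1)}=1$.
\end{enumerate}
\end{theorem}

\subsection{Ingredients and proof strategy}

\noindent\textbf{Main ingredients.}
We use Yan's localization and Riemann--Roch formulas \cite[\S5.4--5.5]{Yan}, which for HKR theories hold at all primes. We also use Chiodo's Chern character formula \cite{Chi} and the cluster decomposition of \cite{IP}.

\noindent\textbf{Proof strategy.}
\begin{enumerate}
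\item \emph{Genus zero.} We follow Yan's localization. The unknown vertex integrals are determined from the absence of poles in the equivariant parameter, a device familiar from Givental's work on mirror symmetry.
\item \emph{Covers of a fixed curve.} In all genera, the sectors reduce to abelian covers of one smooth curve, modified at finitely many points. The sum over the modifications exponentiates, by an inclusion--exclusion argument of the kind used by Li \cite{Li}. Localization on $\P^1$ identifies the exponent. The resulting description by polar parts is in the spirit of the adelic characterization of \cite{GT}, and $\Delta_m$ is a factor of the type found in orbifold quantum Riemann--Roch \cite{Tse}.
\item \emph{From toric to closed threefolds.} The second step proves \eqref{eq:main} for toric examples. By the cluster decomposition, any error in \eqref{eq:main} is a linear combination of universal errors. Local Hirzebruch surfaces supply enough relations to show that these vanish.
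\end{enumerate}

\noindent\textbf{Further directions.}
We do not have closed forms for the series $\phi_{H,a}$, or for the sequence in Theorem~\ref{thm:two}(2). It would be interesting to solve the recursion for special orientations.

\subsection{Outline}

Part I contains the computations. Sections~\ref{sec:zero} and~\ref{sec:two} treat genus zero, Section~\ref{sec:all} treats covers of a curve in all genera, and Section~\ref{sec:CY} proves Theorem~\ref{thm:main}. Part II proves the general facts about Kuranishi charts and Fulton--MacPherson spaces that these sections use.

\part{Computations and Applications}

\section{Fixed loci and virtual Euler classes in genus zero}\label{sec:zero}

\begin{definition}\label{def:Theta}
For an orbifold or Deligne--Mumford stack $M$, let $\I M$ be the stack of points of $M$ together with a continuous homomorphism from $\Lambda$ to the automorphism group. Its components are called \emph{sectors}. A $K$-theory class $V$ on $M$ splits on $\I M$ into eigenparts $V_a$, $a\in\Lambda^\vee$. Put $\xi_0(z)=x(z)/z$ and $\xi_a(z)=x(a+z)$ for $a\ne0$, and define
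\[
\Theta(V)=\prod_a\xi_a(0)^{-\ch_0V_a}\exp\Bigl(-\sum_{j\ge1}(\log\xi_a)^{(j)}(0)\,\ch_jV_a\Bigr).
\]
Thus $\Theta$ is multiplicative, and a line bundle of character $a$ contributes $1/\xi_a(c_1)$. With our choice of roots, the formula also makes sense for ranks in $\Z[1/p]$.
\end{definition}

By \cite[\S2.1]{Yan}, $I_d^E$ is the $E$-theoretic integral over $M_d=\Mb_{0,0}(\P^1,d)$ of the Euler class of $\Ob_d=R^1\pi_*f^*N$, where $N=\O(-1)^{\oplus2}$. Let the circle act on $\P^1$ with tangent character $t$ at $0$, and linearize $N$ as $\O(-[\infty])\oplus\O(-[0])$. Put $u=c_1(t)$, so that $E^*(BS^1)=E^*[[x(u)]]$. Let $I_d(u)$ be the equivariant integral. We compute it by localization and \eqref{eq:RR}.

The fixed components are indexed by trees whose vertices lie over $0$ or $\infty$ and whose edges are covers $y\mapsto y^l$. The next lemma replaces the vanishing lemmas of \cite[\S2.2]{Yan}, which use that $p$ is odd.

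\begin{lemma}\label{lem:vanish}
A sector of a fixed component contributes zero unless $\Lambda$ permutes the edges transitively.
\end{lemma}

\begin{proof}
The normalization sequence embeds $\bigoplus_v(\C^{\mathrm{edges}(v)}/\C)\otimes N|_{f(v)}$ in $\Ob_d$. Both $N|_0$ and $N|_\infty$ contain a line of weight zero. Take the subbundle given by these lines and then its $\Lambda$-invariants. No edge is reversed by $\Lambda$, so the quotient graph is a tree, say with $e$ edges. The invariant subbundle has rank $2e-(e+1)=e-1$, finite structure group and trivial circle action. If $e>1$, its rational Euler class vanishes.
\end{proof}

The remaining trees are stars with $s$ edges of equal degree $l=d/s$. Their symmetry group is $(\Z/l)\wr S_s$. As in \cite[\S3.2.2]{Yan}, a transitive homomorphism $\Lambda\to(\Z/l)\wr S_s$ is classified up to conjugacy by a pair $(H,b)$. Here $H^\perp\subset\Lambda$ is the stabilizer of an edge, so $|H|=s$, and $b\in\Lambda^\vee/H$ is its character on the tangent line of the edge at the center, so $lb=0$. The centralizer has order $sl=d$.

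\begin{lemma}\label{lem:star}
A single-edge sector contributes $Q(b+u/d)/(dQ(u))$. For $H\ne0$, the sector $(H,b)$ of a star centered over $0$ contributes $\Psi_H(b+u/l)/(dQ(u))$, where $\Psi_H$ has the form \eqref{eq:Psi} for some constants $c_H$ independent of $b$ and $l$.
\end{lemma}

\begin{proof}
In equivariant $K$-theory $TX_\loc|_{\P^1}=1+t+t^{-1}$, as one checks at the two fixed points. So the index of $f^*TX_\loc$ is also $1+t+t^{-1}$. Let $T_i$ be the tangent line of the $i$th edge at the center. For $s\geq3$, let $T_i'$ be the tangent line of the contracted curve there. The vector fields on the edge that vanish at the center form $1+T_i^{-1}$. Hence
\[
\Ob_d-TM_d=\C^s/\C+\sum_iT_i^{-1}-t-t^{-1}-
\begin{cases}
-T_1,&s=1,\\
T_1\otimes T_2,&s=2,\\
T\Mb_{0,s}+\sum_iT_i\otimes T_i',&s\ge3.
\end{cases}
\]
Put $w=b+u/l$. The Euler classes of $\C^s/\C$ and $\sum T_i^{-1}$ are $e_H$ and $x_H(-w)$. For $s=2$, an element $\sigma\in\Lambda$ acts on $T_1\otimes T_2$ by $b(2\sigma)$, so this line has Euler class $x(2w)$. This settles $s\le2$. For $s\ge3$ we obtain, with $A=\Lambda/H^\perp$,
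\[
\Psi_H(w)=e_H\,x_H(-w)\int_{(\Mb_{0,s})^A}\frac{\Theta(T\Mb_{0,s})}{x_H(w-\psi_1)}.
\]
If $A\cong(\Z/2)^2$, it acts trivially on $\Mb_{0,4}$. The values $\int\psi_1=1$ and $\int\Theta(T\Mb_{0,4})=-x''(0)$ then give \eqref{eq:Psi}.

Otherwise we claim that $\psi_1=0$ on the fixed locus. Take the general curve of a fixed component, and let $C$ be the irreducible component carrying the first marking. The stabilizer of $C$ acts faithfully on $C$ and simply transitively on its markings. By transitivity, $C$ is either a leaf or the whole curve. In the first case the stabilizer fixes the node, so it is cyclic. In the second it is an abelian subgroup of $\mathrm{PGL}_2(\C)$ other than $(\Z/2)^2$, so it is again cyclic. The special points of $C$ are therefore a full set of roots of unity and possibly $\infty$. They have no moduli, which proves the claim.
\end{proof}

\begin{proof}[Proof of \eqref{eq:genus0}]
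For stars centered over $\infty$, replace $u$ by $-u$. Since $Q$ is even, the lemmas give
\begin{equation}\label{eq:loc}
Q(u)I_d(u)=\frac1d\sum_{(K,b)}\bigl(\Psi_K(b+u/l)+\Psi_K(b-u/l)\bigr),\qquad l=d/|K|,\quad lb=0.
\end{equation}
As $Q(u)=-u^2+\cdots$, the coefficient of $u^2$ gives \eqref{eq:genus0}.

It remains to find $c_H$. Take $d=|H|$. The part of $\I M_d$ on which the homomorphism from $\Lambda$ has kernel $H^\perp$ is open and compact, so its equivariant integral has no pole at $u=0$. Its terms in \eqref{eq:loc} are those where $K\subset H$ and $b$ generates $H/K$. Their sum therefore vanishes at $u=0$. Each term is regular there, because $H\not\cong(\Z/2)^2$. The term $K=H$ equals $-2c_H$, and the stated recursion follows.
\end{proof}

\section{Evaluation in Morava \texorpdfstring{$K$}{K}-theory}\label{sec:two}

Let $p=2$, let $E$ be Morava $E$-theory, and put $R=E^0$ and $q=2^n$. Rescale $x$ by a unit so that it has degree zero. After a base change we may assume that $k=R/\m$ is algebraically closed. By \eqref{eq:genus0} we may take $d=2^a$ with $a\ge1$. Write $\bar f=f([-1](x))$, and let $\omega=\varpi(x)\,dx$ be the invariant differential.

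Define $(\tau_df)(u)=\frac1d\sum_{db=0}f(b+u/d)$. Then $\tau_d=\tau_2^a$, and $\tau_d$ commutes with $f\mapsto\bar f$. The sum is the trace along $[d]$. Writing the trace as a residue \cite[\S5.1.2]{Yan} and using $[d]^*\omega=d\cdot\omega$, we get
\begin{equation}\label{eq:tau}
\varpi(x)\,\tau_df=\sum_{j\ge0}x^j\Res\frac{f\omega}{[d](x)^{j+1}}.
\end{equation}
So $\tau_d$ preserves $R[[x]]$, and \eqref{eq:tau} can be reduced modulo $\m$. It holds in any coordinate. Now write \eqref{eq:loc} as
\begin{equation}\label{eq:QC}
Q\cdot I_d(u)=\tau_dQ+C+\bar C,\qquad C(u)=\frac1d\sum_{H\ne0}\ \sum_{lb=0}\Psi_H(b+u/l).
\end{equation}
Modulo $\m$ we have $[2](x)=vx^q+\cdots$ with $v\neq0$. Hence $x+\bar x=vx^q+\cdots$, and
\begin{equation}\label{eq:trace}
f+\bar f=O(x^q)\qquad\text{for all }f\in k[[x]].
\end{equation}

\begin{lemma}\label{lem:edge}
Modulo $\m$, the coefficient $[x^2]\tau_dQ$ is $1$ if $n=2$ and $0$ if $n\ge3$.
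\end{lemma}

\begin{proof}
Over $k$, choose a coordinate $y$ in which the group law is the reduction of the law with logarithm $\sum_jy^{q^j}/2^j$. Then $[2](y)=y^q$, and $dy$ is invariant. By \eqref{eq:tau}, $[y^2]\tau_2f=[y^{3q-1}]f$. The series invariant under $f\mapsto\bar f$ form the ring $k[[\nu]]$, where $\nu=y\bar y$. We claim that
\[
[y^2]\tau_2f=\kappa\cdot[y^2]f\quad\text{for }f\in k[[\nu]],\qquad\text{where }\kappa=[y^{3q-2}]\bar y.
\]
The series $y+\bar y$ is a unit multiple of $\nu^{q/2}$. So every multiple of $\nu^{q/2}$ in $k[[\nu]]$ has the form $G+\bar G$, and for it both sides vanish by \eqref{eq:trace}. The exponents of $y$ in $\nu^i$ are congruent to $2i$ modulo $q-1$. So for $0\le i<q/2$, the monomial $y^{3q-1}$ can occur only when $i=1$. This proves the claim. Since $Q$ generates the maximal ideal of $k[[\nu]]$, it follows that $[x^2]\tau_dQ=\kappa^a$.

To compute $\kappa$, work in characteristic zero and write $\bar y=-y(1+s)$ and $t=y^{q-1}$. The equation $\log\bar y=-\log y$ gives $s\equiv\frac t2\bigl(1+(1+s)^q\bigr)$ modulo $t^4$. Thus
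\[
s=t+\frac q2\,t^2+\frac{q(2q-1)}4\,t^3+\cdots.
\]
The coefficient of $t^3$ is odd exactly when $q=4$.
\end{proof}

\begin{lemma}\label{lem:comb}
If $4\mid d$, then $C\in\rho/x+R[[x]]$, where $\rho=\frac12\sum_{V\cong(\Z/2)^2}e_V$ lies in $R$.
\end{lemma}

\begin{proof}
The series $C/Q$ is the sum of the $E$-theoretic localization terms of the stars centered over $0$. So $C$ is an element of $R[[x]]$ divided by a power of some $[2^j](x)$. The substitution $u=dw$ turns the formula for $C$ in \eqref{eq:QC} into an identity between quotients of power series in $x(w)$, over a finite extension of $R$. It can therefore be expanded at any torsion point. For $c\in\Lambda^\vee$ this gives
\[
C(c+u)=\frac1d\sum_{H\ne0}\ \sum_{b\in\Lambda^\vee/H,\ lb=c}\Psi_H(b+u/l).
\]
By \eqref{eq:Psi}, two kinds of terms have poles, both attached to a subgroup $V\cong(\Z/2)^2$.
\begin{itemize}
\item $H\subset V$ has order $2$ and $b$ generates $V/H$. The polar part is $e_V/(4u)$. Since $l=d/2$ is even, this term occurs exactly when $c\in H$.
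\item $H=V$ and $b=0$. The polar part is $-e_V/(4u)$. This term occurs exactly when $c\in V$.
\end{itemize}
For $c\ne0$ the poles cancel. For $c=0$ each $V$ contributes $(3-1)e_V/(4u)$. Thus $xC$ has no pole at any torsion point, and Weierstrass division gives $xC\in R[[x]]$. Its constant term is $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $n\ge2$ and $4\mid d$. By Lemma~\ref{lem:comb} and \eqref{eq:trace},
\[
C+\bar C\equiv\rho v\,x^{q-2}+O(x^{q-1})\pmod\m.
\]
For $n\ge3$ this has no $x^2$ term. For $n=2$ there is only one $V$. The linear term of the Weierstrass factorization $[2](x)=U(x)\prod_{c\in V}(x-x(c))$ gives $2=-U(0)e_V$, and $U(0)\equiv v$. So $\rho v\equiv1$. In both cases the $x^2$ term of $C+\bar C$ cancels the one in Lemma~\ref{lem:edge}, and \eqref{eq:QC} gives $I_d\equiv0$.

Let $n\ge2$ and $d=2$. A double cover has $f_*\O=\O\oplus(\O(-1)\otimes\ell)$ for a line $\ell$, and is determined by a nonzero map $\ell^{\otimes2}\to H^0(\O(2))$. So $M_2=\P(2,2,2)$, and $\Ob_2=\ell^{\oplus2}$ with $\ell=\O(-1)$. Formula \eqref{eq:RR} gives $I_2=\Res\bar x^2\omega/[2](x)^3$. Modulo $\m$, the form $\omega$ is a constant multiple of $dy$, and $\bar x^2/[2](x)^3$ is a Laurent series in $y^2$. The residue is zero.

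Let $n=1$. There is one subgroup $H$ of each order $s=2^j$, and $x_H(w)$ is a coordinate over $R$ evaluated at $sw$. So for $H\ne0$ we have $\Psi_H(w)=c_HG_H(sw)$ with $G_H\in R[[x]]$, where $c_H=e_H$ if $s=2$. The recursion shows that every $c_H$ is integral over $R$, since its terms $Q(b)/2$ come in equal pairs $\pm b$. The contribution of $H$ to $C+\bar C$ is $\frac{c_H}s(G+\bar G)(su)$, with $G=\tau_lG_H$. As $G+\bar G\in R[[Q]]$, its $u^2$ coefficient lies in $sc_HR$ and has zero reduction. Hence $I_d$ is congruent to the coefficient of $Q$ in $\tau_dQ\in R[[Q]]$.

For the standard orientation, $[2](x)=x^2$ and $\varpi=\sum_jx^{2^j-1}$ modulo $2$. The series $\varpi$ has no $x^2$ term, so \eqref{eq:tau} gives $I_d\equiv[x^{3d-1}](x\bar x\varpi)$, as stated. The two numerical values follow from $\bar x\equiv x+x^2+x^3+x^6+x^7+x^8+x^9+O(x^{11})$.
\end{proof}

\section{Computation in all genera}\label{sec:all}

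This section uses only that $x(z)=z+O(z^2)$ and that $x(a+z)$ is a unit of $L[[z]]$ for $a\ne0$. It therefore applies to the pairs $(\Lambda^\vee/K,x_K/e_K)$ as well.

A \emph{$\Lambda$-curve} is a proper nodal curve $\Sigma$, possibly disconnected, with an action of a finite quotient of $\Lambda$. Write $\chi=H^0-H^1$ and $\Def\Sigma=\operatorname{Ext}^1(\Omega_\Sigma,\O)-\operatorname{Ext}^0(\Omega_\Sigma,\O)$, as classes in $K$-theory. The genus $g$ is defined by $\operatorname{rank}\chi(\O_\Sigma)=1-g$. The class
\[
\V(\Sigma)=3\chi(\O_\Sigma)+\Def\Sigma
\]
has rank zero.

Let $B$ be a general smooth curve of genus $h$, and put $A=\Lambda/H^\perp$. Let $\N_H(B)$ be the stack of invariant stable maps from $\Lambda$-curves to $B$ such that the general fiber is isomorphic to $A$ and $\Sigma/\Lambda$ is $B$ with rational trees attached. It is proper for each $g$. Equivariant deformations of nodal curves are unobstructed, and $\N_H(B)$ is a general fiber of the map $\Sigma\mapsto B$. So $\N_H(B)$ is smooth, and the curves with no equivariantly smoothable node are dense in it. Put
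\[
Z_h(H)=\int_{\N_H(B)}\lambda^{2g-2}\,\Theta(\V).
\]
Let $Z_h^\circ(H)$ be the part of this integral where $\Sigma$ is connected.

\begin{theorem}\label{thm:curve}
We have $Z_h(H)=\sum_{a\in H}\phi_{H,a}(\lambda)^{2h-2}$ and
\[
Z_h^\circ(H)=\sum_{K\subset H}\frac{\mu(K)}{|K|}\sum_{a\in H/K}\phi^K_{H/K,a}(\lambda^{|K|})^{2h-2}.
\]
\end{theorem}

\subsection{Defects}

Take a general point of a component of $\N_H(B)$. The normalization $\Sigma_0$ of the part of $\Sigma$ that dominates $B$ is a branched $A$-cover. Call a point of $B$ a \emph{defect} if $\Sigma\to B$ is not \'etale over it.

The fiber $P\subset\Sigma_0$ over a defect is an orbit $\Lambda/K^\perp$ with $K\subset H$. The character $b$ of $K^\perp$ on the tangent lines $T$ along $P$ generates $H/K$. So $(K,b)=(K_m,b_m)$ for a unique $m\colon H\to\Q/\Z$, which is minus the local monodromy. There are three kinds of defect. For each we record an integer $\delta>0$ and a class $\V'$.
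\begin{enumerate}
\item \emph{Plain.} The curve $\Sigma$ is smooth along $P$, and $m\ne0$. Put $\delta=|H|-|K|$ and $\V'=0$.
\item \emph{Fold.} The points of $P$ are glued in pairs. The nodes form an orbit $P'=\Lambda/K'^\perp$ with $[K:K']=2$. They are not equivariantly smoothable, which means $2b\ne0$ in $\Lambda^\vee/K'$. Put $\delta=|H|$ and
\[
\V'=\textstyle\sum_PT+\sum_{P'}T\otimes T'-3(\C^P-\C^{P'}).
\]
\item \emph{Tail.} A contracted stable pointed $\Lambda$-curve $(\Gamma,P)$ is attached along $P$, where $\Gamma/\Lambda$ is connected of genus zero. Its tangent character $b'$ along $P$ satisfies $b+b'\ne0$ in $\Lambda^\vee/K$. With $N=2g(\Gamma)-2+|K|\geq1$, put $\delta=|H|+N$ and
\[
\V'=\textstyle\sum_PT+\sum_PT\otimes T'+3\chi(\O_\Gamma(-P))+\Def(\Gamma,P).
\]
\end{enumerate}
Here $T'$ is the tangent line of the other branch of the node. The Riemann--Hurwitz formula and the normalization sequence give
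\begin{equation}\label{eq:add}
2g-2=|H|(2h-2)+\sum_i\delta_i,\qquad\V(\Sigma)=\V(\Sigma_0)+\sum_i\V'_i.
\end{equation}

Let $\mathcal T_{K,N}$ be the smooth proper stack of all $(\Gamma,P)$ as in (3), with $P$ identified with $\Lambda/K^\perp$ and with no condition on $b'$. Define
\begin{equation}\label{eq:tail}
f_{K,N}(w)=\int_{\mathcal T_{K,N}}\frac{\Theta\bigl(3\chi(\O_\Gamma(-P))+\Def(\Gamma,P)\bigr)}{x_K(w+b'+c_1(T'))}\in\mathcal P_K.
\end{equation}
We will show that these functions solve the recursion in Proposition~\ref{prop:recursion}.

The \emph{label} of a defect consists of $m$, its kind, and the subgroup $K'$ or the component of $\mathcal T_{K,N}$. There are finitely many labels for each $\delta$.

Let $U$ be a finite ordered set of labels, and let $B[U]$ be the Fulton--MacPherson space. Let $\widetilde\N_U$ parametrize a point of $B[U]$, an admissible $A$-cover $\Sigma_0$ of the corresponding marked curve with the prescribed monodromies \cite{ACV}, and tails with the prescribed labels. This is a smooth proper stack. It is empty unless $\sum_im_i=0$. In that case the stack of covers has degree $|H|^{2h-1}$ over $B[U]$.

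Folding, attaching the tails and stabilizing define a map $\bigsqcup_U\widetilde\N_U\to\N_H(B)$. After dividing by the reorderings of $U$ it is birational, by the classification above.

Stabilization affects only one kind of component. A bubble of the marked curve has at least three special points, one of which is a node. By Riemann--Hurwitz, the components above it are stable unless the other special points are exactly two plain defects with $r_m=2$. In that case they are rational curves with two nodes, and each is contracted to a node.

\subsection{Factorization of the integrand}

We use the classes $\eta_i$ and $D_S$ on $B[U]$, and the notion of a factorizable family, from Section~\ref{sec:FM}.

\begin{lemma}\label{lem:factor}
There is a factorizable family $\Theta_U\in L[[\eta_i,D_S]]$, independent of $B$ and defined whether or not $\sum m_i=0$, with the following properties.
\begin{enumerate}
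\item If $\sum m_i=0$, the pushforward of $\Theta(\V)$ from $\widetilde\N_U$ to $B[U]$ is $|H|^{2h-1}\Theta_U$. For $B=\P^1$ this holds $\C^*$-equivariantly, up to a unit independent of $U$.
\item For a single plain defect, the value of $\Theta_U$ at $\eta=-z$ is
\[
z\,\Delta_m(z)\,x_{K_m}(b_m+z/r_m)/x_H(z).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
On $B[U]$ put
\[
\psi_i=\eta_i+\sum_{S\ni i}D_S,\qquad
\psi_i'=\eta_i+\sum_{S\ni i,\ \min S<i}D_S,\qquad
\psi_S=\eta_{\min S}+\sum_{S'\supsetneq S}D_{S'}.
\]
Here $\psi_i$ is the cotangent class at the $i$th marking, and $\psi'_i$ is the same class after forgetting the later markings. On $D_S$, the cotangent classes at the two branches of the node are $\psi_S$ and $-D_S-\psi_S$.

Call an expression \emph{local} if it is a sum of terms of two types: for each $i$, a series in $\psi_i,\psi_i'$ that depends only on the label of $i$; and for each $S$, a \emph{boundary term}, meaning $D_S$ times a series in $\psi_S,D_S$ that depends only on the labels in $S$. The displayed formulas show that the exponential of a local expression is factorizable.

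Let $\omega_{\log}=\omega_{\Sigma_0}(\sum P_i)$. Let $P_S$ be the orbit of nodes of $\Sigma_0$ over the node defined by $S$, and let $r_S$ be the order of $\sum_{i\in S}m_i$. Dualizing the sequence $0\to\Omega\to\omega\to\omega|_{\rm nodes}\to0$ gives the following identity for the Chern characters of all eigenparts:
\begin{equation}\label{eq:V0}
\V(\Sigma_0)=2\chi(\O)+\chi(\O-\omega_{\log}^{-1})-\sum_i\sum_{P_i}T+\sum_S\C^{P_S}\otimes\bigl(\O(D_S/r_S)-1\bigr).
\end{equation}
The last two sums are local, since $c_1(T)=-\psi_i/r_{m_i}$ along $P_i$.

For $c\in H$, the $c$-eigensheaf of $\O_{\Sigma_0}$ is an $|H|$th root of $\O(-\sum|H|\alpha_i[i])$ on the twisted quotient curve, where $\alpha_i=\langle m_i(c)\rangle$. Chiodo's formula \cite[Theorem 1.1.1]{Chi} states that
\[
\ch_j\chi(\omega_{\log}^s)_c=\frac{B_{j+1}(s)\kappa_j-\sum_iB_{j+1}(\alpha_i)\psi_i^j}{(j+1)!}+(\text{boundary terms}).
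\]
Here $B_{j+1}$ is the Bernoulli polynomial, and the boundary terms depend only on the monodromies at the nodes. This is a Grothendieck--Riemann--Roch computation, valid also over spaces of twisted stable maps and equivariantly \cite{Tse}. Forgetting the markings one at a time gives $\kappa_j=\kappa_j(B)+\sum_i(\psi_i')^j$. Also $\chi(\O)_0=\chi(\O_B)$. Taking differences, and omitting the constants that occur for $U=\varnothing$, we get
\begin{equation}\label{eq:ch}
\ch\chi(\O)_c=-\sum_i\frac{e^{\alpha_i\psi_i}-1}{e^{\psi_i}-1}+(\text{boundary terms}),\qquad
\ch\chi(\O-\omega_{\log}^{-1})_c=\sum_ie^{-\psi_i'}.
\end{equation}
These expressions are local. The omitted constants contribute $\Theta(\C^A\otimes\V(B))$, which is $1$ nonequivariantly because $\V(B)$ has rank zero.

Next consider stabilization, where $S$ consists of two plain defects of order $2$. It does not change $\chi(\O)$. Let $s_1,s_2$ be smoothing parameters for the two nodes of a component to be contracted, with smoothing lines $N_1,N_2$. On the stack of curves, contraction is locally the map $[\A^2/\C^*]\to\A^1$ given by $s_1s_2$. The cone of its derivative is the Koszul complex of $(s_1,s_2)$, which is the line bundle $N_1\otimes N_2$ on $\{s_1=s_2=0\}$. In our family $s_1$ and $s_2$ cut out the same divisor, on which $c_1(N_1)=c_1(N_2)=D_S/r_S$. By the excess intersection formula, the Chern character of each eigenpart of $\Def$ changes by a boundary term.

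Finally, integrating $\Theta(\V'_i)$ over the moduli of the tail, if there is one, gives a series in $\psi_i$ that depends only on the label. Define $\Theta_U$ as the product of these series with $\Theta$ of the local expressions above. This makes sense for all $U$, since Definition~\ref{def:Theta} allows fractional ranks. The family is factorizable and satisfies (1).

For (2), set $\psi_1=\psi_1'=-z$. By \eqref{eq:ch}, the first three terms of \eqref{eq:V0} contribute $\Delta_m(z)$, $z/x_H(z)$ and $x_{K_m}(b_m+z/r_m)$.
\end{proof}

For $a\in H$, give a label the weight $\lambda^\delta e^{2\pi i\,m(a)}$, and let $Y_a(B)$ be the generating series \eqref{eq:Y} of this family. Averaging over $a$ imposes the condition $\sum m_i=0$. So \eqref{eq:add} and Lemma~\ref{lem:factor} give
\begin{equation}\label{eq:Fourier}
Z_h(H)=\bigl(|H|\lambda^{|H|}\bigr)^{2h-2}\sum_{a\in H}Y_a(B).
\end{equation}

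\subsection{Localization on \texorpdfstring{$\P^1$}{P1}}

\begin{lemma}\label{lem:J}
Let $\C^*$ act on $\A^1$ with tangent weight $z$. With $f_{K,N}$ defined by \eqref{eq:tail}, we have $Y_a(\A^1)=J_{H,a}(z)$.
\end{lemma}

\begin{proof}
Write $Y_a(\A^1)=\sum_me^{2\pi i\,m(a)}y_m(z)$, where $y_m$ collects the terms with $\sum m_i=m$. Fix $m$, and put $K=K_m$ and $w=b_m+z/r_m$. Let $y_m^0$ be the term with a single plain defect, or with no defect if $m=0$. By Lemma~\ref{lem:factor}(2),
\[
y_m^0(z)=\lambda^{|H|-|K|}\,\Delta_m(z)\,x_K(w)/x_H(z).
\]
Apply localization to the integral of $\lambda^{2g-2}\Theta(\V)$ over $\N_H(\P^1)$. Keep only the fixed curves that are smooth over $\infty$, with local datum $-m$ there. Divide their total contribution by that of the smooth one, $\Sigma_0$, which consists of $|K|$ copies of $y\mapsto y^{r_m}$. We compute this ratio in two ways.

On $\widetilde\N_U$, the corresponding fixed points have one plain defect over $\infty$ (none if $m=0$) and all other defects over $0$. By factorization, their sum is a fixed unit times $y_m(z)\,y^0_{-m}(-z)$. Localization commutes with proper pushforward, so the ratio is $y_m/y_m^0$.

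On $\N_H(\P^1)$ itself, the fixed curves are $\Sigma_0$, the curve $\Sigma_0$ folded over $0$ along any $K'$, and $\Sigma_0$ with any member of $\mathcal T_{K,N}$ attached over $0$. Smoothable nodes are now allowed. The tangent space of $\N_H(\P^1)$ is $\chi(T\P^1)+(\Def\Sigma)^\Lambda$. So a fold or tail adds $\V'$ to $\V$, and adds the invariant part of $\sum T+\sum T\otimes T'$ to the normal bundle. Combining $\Theta$ with the inverse normal Euler class, $\sum T$ contributes $1/x_K(w)$. Likewise $\sum T\otimes T'$ contributes $1/x_{K'}(2w)$ for a fold and $1/x_K(w+b'+c_1(T'))$ for a tail. The remaining part of $\V'$ gives $e_K^3/e_{K'}^3$ for a fold, and the numerator of \eqref{eq:tail} for a tail. The exponent of $\lambda$ increases by $|K|$ and by $|K|+N$ respectively.

By \eqref{eq:f}, the ratio is $\lambda^{|K|}f_K(w)/x_K(w)$. Hence $y_m=\lambda^{|H|}\Delta_m(z)f_K(w)/x_H(z)$, which is the $m$th term of \eqref{eq:J}.
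\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:recursion}]
The functions \eqref{eq:tail} have the required property by Lemma~\ref{lem:J} and Proposition~\ref{prop:FM}. For uniqueness, the coefficient of $\lambda^{|H|+N}$ in $z\log J_{H,a}$ is
\[
\frac z{x_H(z)}\sum_me^{2\pi i\,m(a)}\Delta_m(z)f_{K_m,N}(b_m+z/r_m)+(\text{terms determined by the }f_{K,N'},\ N'<N).
\]
The series $z/x_H(z)$ and $\Delta_m(z)$ are units. Fourier inversion in $a$ therefore determines the polar part of $f_{K_m,N}$ at $b_m$. Every pair $(K,b)$ with $b\in\Lambda^\vee/K$ arises from some $(H,m)$. An element of $\mathcal P_K$ is determined by its polar parts, so $f_{K,N}$ is determined.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curve}]
Proposition~\ref{prop:FM} gives $Y_a(B)=\exp\bigl((2-2h)[z^0]\log J_{H,a}\bigr)$. The first formula now follows from \eqref{eq:Fourier}.

The connected components of $\Sigma$ form an orbit $\Lambda/K^\perp$ with $K\subset H$. Choosing one of the $|K|$ components exhibits $\Sigma$ as induced from a connected $K^\perp$-curve, and $\V(\Sigma)$ as an induced class. For a class of rank zero, $\Theta$ of the induced class equals $\Theta$ of the original class computed with $(\Lambda^\vee/K,x_K/e_K)$. Therefore
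\[
Z_h(H)=\sum_{K\subset H}\frac1{|K|}\,Z_h^\circ(H/K)\big|_{\lambda\mapsto\lambda^{|K|}},
\]
where the $K$th term is formed with that pair. The same identity holds for every quotient pair, and M\"obius inversion gives the second formula.
\end{proof}

\section{An application to Calabi--Yau threefolds}\label{sec:CY}

Define continuous linear operators by $\mathcal R_k(\lambda^{2h-2})=\sum_{|H|=k}Z_h^\circ(H)$ for $h\ge0$. The right side is $O(\lambda^{2h-2})$, since a connected curve dominating $B$ has genus at least $h$. By Theorem~\ref{thm:curve} and \eqref{eq:GV}, formula \eqref{eq:main} is equivalent to
\begin{equation}\label{eq:R}
F^E_\beta=\sum_{k\gamma=\beta}\mathcal R_kF_\gamma.
\end{equation}

\subsection{Toric threefolds}

\begin{proposition}\label{prop:toric}
Formula \eqref{eq:R} holds if $X$ is $X_\loc$ or the total space of the canonical bundle of a toric del Pezzo surface.
\end{proposition}

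\begin{proof}
By Proposition~\ref{prop:compare}, we must integrate $\Theta(T^\vir)$ over the algebraic virtual class of $\I\Mb_g(X,\beta)$. A point of this stack is an invariant stable map $f\colon\Sigma\to X$ from a $\Lambda$-curve. It factors through the stabilization $\bar f\colon B\to X$ of $\Sigma/\Lambda\to X$. Fix the genus $h$ and the class $\gamma$ of $\bar f$, and let $\I$ be the corresponding open and closed substack.

Let $\mathfrak M$ be the stack of prestable curves of genus $h$ with an effective class on each component, such that the classes add up to $\gamma$ and the components of class zero are stable \cite{Cos}. It is smooth and irreducible. Let $\mathfrak S$ be the smooth stack of connected $\Lambda$-curves of genus $g$ with quotient of genus $h$, together with classes on the components of the quotient. We require that these classes add up to $\gamma$ and pull back to a stable assignment of total class $\beta$. Then
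\[
\I=\mathfrak S\times_{\mathfrak M}\Mb_h(X,\gamma).
\]
The map $\pi\colon\mathfrak S\to\mathfrak M$ is proper and of Deligne--Mumford type. Indeed, $\mathfrak S$ is open and closed in the stack of invariant stable maps to the fibers of the universal curve over $\mathfrak M$. The relative obstruction theories agree, because $R\Gamma(\Sigma,f^*TX)^\Lambda=R\Gamma(B,\bar f^*TX)$. Functoriality of virtual pullback \cite{Man} gives
\[
[\I]^\vir=\pi^![\Mb_h(X,\gamma)]^\vir.
\]

The class $[\Mb_h(X,\gamma)]^\vir$ is a rational combination of points, of total degree $\GW_{h,\gamma}$. At such a point, $\bar f^*TX$ is a bundle of rank $3$ with trivial determinant on a curve. Its class in $K^0(B)$ is therefore $3$. So $T^\vir=\V(\Sigma)$ on the fiber, and the point contributes $\int_{\pi^![B]}\Theta(\V)$.

This number depends only on $[B]\in\mathfrak M$. By conservation of number it is constant on $\mathfrak M$, so we may take $B$ general. The fiber is then the locus of connected curves of genus $g$ in $\bigsqcup_{|H|\gamma=\beta}\N_H(B)$. Summing over $g$, $h$ and $\gamma$ gives \eqref{eq:R}.
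\end{proof}

We need enough classes on these examples. The following is a case of the top-genus formula of \cite{KKV}, and we include the short proof.

\begin{lemma}\label{lem:test}
For each $h\ge0$ there is a primitive class $\beta_h$ on the canonical bundle of the Hirzebruch surface $\F_0$ or $\F_1$ such that $n_{h,\beta_h}\ne0$ and $n_{j,\beta_h}=0$ for $j>h$.
\end{lemma}

\begin{proof}
For even $h$, take bidegree $(2,h+1)$ on $Y=\F_0$. For odd $h$, take $2\sigma+(h+2)\varphi$ on $Y=\F_1$, where $\sigma$ is the exceptional curve and $\varphi$ the fiber. The class $\beta=\beta_h$ is primitive and ample, and has arithmetic genus $p_a(\beta)=h$.

Only finitely many $n_{j,\beta}$ are nonzero \cite{Kon}. By the toric Gromov--Witten/stable pairs correspondence \cite{MOOP,PP}, the class-$\beta$ part of the logarithm of the stable pairs series is $\sum_jn_{j,\beta}(y+2+y^{-1})^{j-1}$, where $y$ records the Euler characteristic.

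Filter the structure sheaf of a curve in $X$ by powers of the ideal of $Y$. The quotients have the form $\O_{C_i}\otimes\omega_Y^{-i}$ with $C_i\subset Y$. So each term of the logarithm has exponent at least
\[
\sum_i\bigl(1-p_a(\gamma_i)\bigr)=1-h+\sum_{i<j}\gamma_i\cdot\gamma_j
\]
for some decomposition $\beta=\sum\gamma_i$ into nonzero effective classes. Ample divisors are numerically connected, so the last sum is positive unless the decomposition is trivial. The lowest exponent is therefore $1-h$, and it comes only from the curves in the projective space $|\beta|$. Its coefficient is $\pm(\dim|\beta|+1)\ne0$.
\end{proof}

\subsection{Clusters and closed threefolds}

\begin{lemma}\label{lem:cluster}
There are universal series $\mathcal E_{h,d}$ and $\mathcal E^E_{h,d}$, both $O(\lambda^{2h-2})$, with the following property. If $X$ is a closed symplectic Calabi--Yau threefold or a local Hirzebruch surface as in Lemma~\ref{lem:test}, there are integers $e_{h,\gamma}$ such that
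\[
F_\beta=\sum_{d\gamma=\beta}\sum_he_{h,\gamma}\,\mathcal E_{h,d},\qquad
F^E_\beta=\sum_{d\gamma=\beta}\sum_he_{h,\gamma}\,\mathcal E^E_{h,d}.
\]
\end{lemma}

\begin{proof}
The first identity is the structure theorem \cite[Theorem 8.1]{IP}, where $\mathcal E_{h,d}$ is the degree-$d$ contribution of an elementary cluster of genus $h$. The integers are constructed geometrically, by decomposing and deforming clusters. The construction uses two properties of the count. It is additive over open and closed subsets of the moduli space. It is also constant along a path of almost complex structures over which the subset remains open and closed.

Yan verifies these properties for global Kuranishi charts, and applies the construction in genus zero \cite[\S4, \S6.1]{Yan}. The verification uses restriction of charts and cobordism invariance. It applies without change in every genus, both rationally and in $E$. We run the construction for the pair $(\GW,\GW^E)$, which gives both identities with the same integers.

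The contribution of a cluster depends only on a neighborhood of its curves, since charts for different auxiliary data are equivalent. The elementary clusters of \cite[Proposition 3.2]{IP} are built from a curve with a spin structure, which we take to be even. Even spin curves of genus $h$ form a connected family, and in this family all curves of the cluster cover the core. So cobordism invariance shows that $\mathcal E^E_{h,d}$ depends only on $h$ and $d$.

For a local surface $Y$, compactify to $\P(\omega_Y\oplus\O)$. All stable maps in classes from $Y$ land in $Y$. After a small perturbation of the almost complex structure they remain near $Y$, where $c_1=0$. The construction is local near these curves, so it applies (compare \cite[\S9]{IP}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case of $X_\loc$ is Proposition~\ref{prop:toric}. Put
\[
\mathcal D_{h,d}=\mathcal E^E_{h,d}-\sum_{kj=d}\mathcal R_k\mathcal E_{h,j}=O(\lambda^{2h-2}).
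\]
By Lemma~\ref{lem:cluster}, the two sides of \eqref{eq:R} differ by $\sum_{d\gamma=\beta}\sum_he_{h,\gamma}\mathcal D_{h,d}$. We prove $\mathcal D_{h,d}=0$ for all $h$ by induction on $d$.

Apply Proposition~\ref{prop:toric} to the class $d\beta_j$. Since $\beta_j$ is primitive, the induction hypothesis leaves
\[
\sum_he_{h,\beta_j}\mathcal D_{h,d}=0\qquad(j\ge0).
\]
Fix $g$ and work modulo $\lambda^{2g}$, so that only the terms with $h\le g$ remain. By Lemma~\ref{lem:test} and \eqref{eq:GV}, the series $F_{\beta_0},\dots,F_{\beta_g}$ are linearly independent modulo $\lambda^{2g}$. As $F_{\beta_j}=\sum_he_{h,\beta_j}\mathcal E_{h,1}$, the matrix $(e_{h,\beta_j})_{h,j\le g}$ is invertible over $\Q$. Hence $\mathcal D_{h,d}\equiv0$ modulo $\lambda^{2g}$, for every $g$.
\end{proof}

The coefficient of $\lambda^{-2}$ in \eqref{eq:R} involves only the invariants $n_{0,\gamma}$. Comparing with $X_\loc$ gives $\GW^E_{0,\beta}=\sum_{d\gamma=\beta}n_{0,\gamma}I_d^E$. This completes Theorems~\ref{thm:genus0} and~\ref{thm:two}.

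\begin{proof}[Proof of Corollary~\ref{cor:special}]
In (1), only $H=0$ occurs in \eqref{eq:main}.

Suppose $p>2g+1$, and let $\Sigma\in\N_H(B)$ be connected of genus $g\ge1$. Since $\dim H^1(\Sigma,\Q)\le2g<p-1$, the group $\Lambda$ acts trivially on $H^1(\Sigma,\C)$ and on its quotient $H^1(\Sigma,\O)$. So $h=g$. By \eqref{eq:add} there are no defects, and $H=0$ if $g\ge2$. This proves the equality in (2). For $p=2g+1$, the degree-one invariant $|B_{2g}|/(2g\,(2g-2)!)$ of $X_\loc$ is not $p$-integral, so it does not lie in $E^0$.

For $g=1$ we are counting connected \'etale $A$-covers of an elliptic curve, each with weight $1/|H|$. They correspond to pairs of elements that generate $H$. Let $G(t)$ be the generating series of homomorphisms $\Z_p^2\to\Lambda^\vee$, where an image of order $p^j$ has weight $t^j$. The open subgroups $\Gamma\subset\Z_p^2$, weighted in the same way by index, have generating series $\zeta(t)=1/((1-t)(1-pt))$. Counting pairs consisting of $\Gamma$ and a homomorphism $\Z_p^2/\Gamma\to\Lambda^\vee$ gives $\zeta(p^nt)=G(t)\zeta(t)$.

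By \eqref{eq:GV}, $\GW_{1,\beta}=\sum_{k\gamma=\beta}\frac1k(n_{1,\gamma}+\frac1{12}n_{0,\gamma})$. So $\sum_a\epsilon_{p^a}t^a=G(t/p)/(1-t/p)$, which is the series in (3).
\end{proof}

\part{General Foundations}

\section{Riemann--Roch for global Kuranishi charts}

Let $Y$ be a closed stably almost complex orbifold, and let $\alpha\in E^*(Y)$. Write $\ch^E\alpha\in H^*(\I Y;L)$ for its HKR character. Yan's Riemann--Roch theorem \cite[\S5.4.2]{Yan} states that
\begin{equation}\label{eq:RR}
\int_Y^E\alpha=\int_{\I Y}\ch^E(\alpha)\,\Theta(TY).
\end{equation}
It also holds equivariantly for a torus \cite[\S5.4.3]{Yan}. We have converted Yan's $L(E)$-pushforward into ordinary integration, which accounts for the factor $\xi_0$ in $\Theta$.

For a global Kuranishi chart $\mathcal K=(G,\mathcal T,\mathcal E,s)$, let $\I\mathcal K$ be the chart on $\I[\mathcal T/G]$ with obstruction bundle $\mathcal E^\Lambda$ and section $s$.

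\begin{lemma}\label{lem:RR}
The virtual count of $\mathcal K$ in $E$ equals $\int_{[\I\mathcal K]^\vir}\Theta(T^\vir)$.
\end{lemma}

\begin{proof}
After stabilizing and shrinking, we may assume that $\mathcal E$ is complex and that $[\mathcal T/G]$ is stably almost complex and compact with boundary, with $s\neq0$ on the boundary. Let $Y$ be its double. The count is $\int_Y^E\alpha$, where $\alpha$ is the pullback by $s$ of the Thom class, extended by zero. On $\I Y$ the section takes values in $\mathcal E^\Lambda$. So $\ch^E\alpha$ is the pullback of the rational Thom class of $\mathcal E^\Lambda$, multiplied by $\Theta(-\mathcal E)$. Now apply \eqref{eq:RR}.
\end{proof}

The next argument follows Hirschi's comparison of the rational symplectic and algebraic invariants of toric manifolds \cite{Hir}.

\begin{proposition}\label{prop:compare}
For $X$ as in Proposition~\ref{prop:toric},
\[
\GW^E_{g,\beta}=\int_{[\I\Mb_g(X,\beta)]^\vir}\Theta(T^\vir),
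\]
where the virtual class is defined by the invariant part of the algebraic obstruction theory.
\end{proposition}

\begin{proof}
Choose the chart $\mathcal K$ for the integrable complex structure, equivariantly for the compact three-torus \cite[\S6.3.2]{Yan}. Apply rational virtual localization to the integral in Lemma~\ref{lem:RR} \cite[Theorem 5.13]{Hir}, and to the algebraic integral \cite{GP}.

The torus-fixed components $F$ of $\Mb_g(X,\beta)$ are finite quotients of products of spaces of stable curves. On them the fixed part of the obstruction space vanishes. So on both sides the fixed loci are the orbifolds $\I F$, with their ordinary fundamental classes.

The stably complex virtual tangent bundle of $\mathcal K$ is the sum of $\Def\Sigma$ and the index of the linearized Cauchy--Riemann operator \cite[\S6.2.3]{Yan}. Here that operator is the Dolbeault operator of $f^*TX$. So on $F$ this class is $\Def\Sigma+\chi(f^*TX)$, which is the algebraic virtual tangent class. The two localization formulas therefore agree term by term.
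\end{proof}

\section{Factorizable classes on Fulton--MacPherson spaces}\label{sec:FM}

Let $B$ be a smooth curve and $U$ a finite ordered set. On the space $B[U]$ of \cite{FM}, let $\eta_i$ be the pullback of $\eta=c_1(\Omega_B)$ from the $i$th factor. For $S\subset U$ with $|S|\ge2$, let $D_S$ be the divisor where the points of $S$ collide. We use three standard facts.
\begin{enumerate}
\item $D_SD_{S'}=0$ unless $S$ and $S'$ are nested or disjoint.
\item The forgetful map $B[U]\to B[U']$ pulls $D_S$ back to $\sum_{S'\cap U'=S}D_{S'}$.
\item $D_U\cong B\times\Mb_{0,U\sqcup\{*\}}$. On it $\eta_i=\eta$ and $D_U=-\eta-\psi_*$, and the other $D_S$ come from the second factor.
\end{enumerate}

\begin{definition}
Suppose a formal series $\Theta_U\in L[[\eta_i,D_S]]$ is given for every finite ordered set $U$ of labels, with $\Theta_\varnothing=1$. For a splitting $U=U_1\sqcup U_2$, call a subset \emph{mixed} if it meets both parts. The family is \emph{factorizable} if, for every splitting, $\Theta_U\equiv\Theta_{U_1}\Theta_{U_2}$ modulo the $D_S$ with $S$ mixed.
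\end{definition}

Give each label a weight $\mathrm{wt}\in\lambda^\delta L$ with $\delta>0$, with finitely many labels for each $\delta$. Put
\begin{equation}\label{eq:Y}
Y(B)=\sum_U\frac1{|U|!}\prod_{i\in U}\mathrm{wt}(i)\int_{B[U]}\Theta_U,
\end{equation}
summed over finite sequences of labels. For $B=\A^1$, the integrals are defined by $\C^*$-localization, with tangent weight $z$.

\begin{proposition}\label{prop:FM}
For a factorizable family, $z\log Y(\A^1)\in L[[z,\lambda]]$. If $B$ is compact of genus $h$, then
\[
\log Y(B)=(2-2h)\,[z^0]\log Y(\A^1).
\]
\end{proposition}

\begin{proof}
Define formal series $\Theta_U^c$ recursively by $\Theta_U=\sum_\Pi\prod_{U'\in\Pi}\Theta^c_{U'}$. Here $\Pi$ runs over the partitions of $U$, and the factors are pulled back by the rule in (2). The map $B[U]\to\prod_{U'\in\Pi}B[U']$ is proper and birational. So by the exponential formula, $\log Y(B)$ is the sum \eqref{eq:Y} over nonempty $U$, with $\Theta_U^c$ in place of $\Theta_U$.

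Fix a nontrivial splitting of $U$, and work modulo the mixed $D_S$. By induction on $|U|$, every term with a mixed block $U'\subsetneq U$ vanishes. The partitions with no mixed block add up to $\Theta_{U_1}\Theta_{U_2}$. Factorizability then gives $\Theta_U^c\equiv0$. Thus each monomial of $\Theta_U^c$ contains a mixed $D_S$ for every nontrivial splitting.

Let $|U|\ge2$, and take such a monomial that is nonzero on $B[U]$. By (1), its subsets are nested or disjoint. If $U$ were not among them, a maximal one and its complement would form a splitting with no mixed subset. So the monomial is divisible by $D_U$.

By (3), $\int_{B[U]}\Theta_U^c$ is therefore the integral over $B$ of a series in $\eta$ that does not depend on $B$. The same is clear for $|U|=1$. Hence $\log Y(B)=\int_BG(\eta)$ for a single series $G\in L[[\eta,\lambda]]$. This integral equals $(2h-2)G'(0)$ for compact $B$, and $G(-z)/z$ for $\A^1$. Both statements follow.
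\end{proof}

\end{document}
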